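\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\piorb}{\pi_1^{\mathrm{orb}}}

\begin{document}
\title[Orbifold fundamental groups of symplectic quotients]{The orbifold fundamental groups of the symplectic quotients of a fixed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a nontrivial compact connected Lie group. We prove that a group is the orbifold fundamental group of a regular symplectic quotient of a compact simply connected Hamiltonian $G$-manifold if and only if it is finitely presented and generated by elements of finite order. The symplectic manifold can be chosen to depend only on the orders of the generators and on the abelianized relators, with all the resulting actions smoothly conjugate. Consequently, the Hamiltonian group of one compact manifold can contain infinitely many conjugacy classes of copies of $SU(2)$, or of any other $G$. There is also a single symplectic six-manifold whose circle quotients realize all non-abelian finite simple groups other than the Ree groups ${}^2G_2(q)$.
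\end{abstract}
\maketitle

\section{Introduction}

Consider a Hamiltonian action of a compact connected Lie group $G$ on a compact connected symplectic manifold $(M,\omega)$, with equivariant moment map $\phi:M\to\mathfrak g^*$. If $a\in\phi(M)$ is a regular value, its coadjoint stabilizer $G_a$ acts on $\phi^{-1}(a)$ with finite isotropy groups, and $M_a=\phi^{-1}(a)/G_a$ is a symplectic orbifold. Besides the fundamental group $\pi_1(M_a)$ of its underlying space, it has the orbifold fundamental group
$$\piorb(M_a)=\pi_1\bigl(EG_a\times_{G_a}\phi^{-1}(a)\bigr).$$
The first of these groups does not depend on the action.

\begin{theorem}[H. Li \cite{Li}]\label{thmLi}
For every $a\in\phi(M)$, the groups $\pi_1(M_a)$ and $\pi_1(M)$ are isomorphic.
\end{theorem}

An example in \cite{Li} has $M=S^2\times S^2$ and $\piorb(M_a)=\Z_2$, so the second group behaves differently. We address two questions.

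The first is a realization problem: which groups occur as $\piorb(M_a)$ when $M$ is simply connected?

The second is a finiteness problem: how far does the symplectic manifold itself restrict its actions and their quotients? A compact symplectic four-manifold has finitely many toric actions \cite{KKP}, and finitely many maximal Hamiltonian tori up to symplectomorphism \cite{Pi}. Borisov and McDuff proved that a compact symplectic manifold of any dimension with integral symplectic class has finitely many toric structures \cite{Mc}. In these results the Hamiltonian group resembles a compact Lie group. A compact Lie group contains only finitely many conjugacy classes of copies of a given compact connected semisimple group, and one can ask whether $\mathrm{Ham}(M,\omega)$ shares this property.

We know of no earlier answer to the realization problem or to this last question. We answer the former as follows.

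\begin{theorem}\label{thmreal}
Let $G$ be a nontrivial compact connected Lie group. For a group $\Gamma$, the following are equivalent.

1. $\Gamma\cong\piorb(M_a)$ for a regular value $a$ of the moment map of some compact simply connected Hamiltonian $G$-manifold $M$.

2. $\Gamma$ is finitely presented and is generated by its elements of finite order.
\end{theorem}

Our main result says that the manifold needs very little information about the group. Let $F_m$ be the free group on $x_1,\dots,x_m$. For positive integers $k=(k_1,\dots,k_m)$ and words $w=(w_1,\dots,w_r)\in F_m^r$, put
$$\Gamma(k,w)=\langle x_1,\dots,x_m\mid x_1^{k_1},\dots,x_m^{k_m},\,w_1,\dots,w_r\rangle .$$
Call $w,w'\in F_m^r$ \textbf{homologous} if, for all $i$ and $j$, the exponent sums of $x_i$ in $w_j$ and in $w'_j$ agree modulo $k_i$. For given $k$ and $r$ there are finitely many classes of homologous tuples.

\begin{theorem}\label{thmmain}
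Let $G$ be a nontrivial compact connected Lie group. Fix $k$, and fix a class $\mathcal W\subset F_m^r$ of homologous tuples. There is a compact simply connected symplectic manifold $(M,\omega)$ of dimension $2\dim G+4$ which carries, for every $w\in\mathcal W$, an effective Hamiltonian $G$ action $\alpha_w$, such that

1. the quotient of $\alpha_w$ at some regular value $a$ satisfies $\piorb(M_a)\cong\Gamma(k,w)$;

2. any two of the actions $\alpha_w$ are conjugate by a diffeomorphism of $M$.
\end{theorem}

The form $\omega$ is the same for all $w$, however long the words are. In the three consequences below, $G$ is again any nontrivial compact connected Lie group. The first answers the finiteness question in the negative.

\begin{corollary}\label{corinf}
There is a compact simply connected $(M,\omega)$ of dimension $2\dim G+4$ such that $\mathrm{Ham}(M,\omega)$ contains infinitely many copies of $G$ which are all conjugate by diffeomorphisms, and no two of which are conjugate by a symplectomorphism.
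\end{corollary}

\begin{corollary}\label{corsimple}
There is a compact simply connected $(M,\omega)$ of dimension $2\dim G+4$ such that every non-abelian finite simple group, with the possible exception of the groups ${}^2G_2(q)$, is $\piorb(M_a)$ for some Hamiltonian $G$ action on $(M,\omega)$.
\end{corollary}

\begin{corollary}\label{corund}
For one of the manifolds in Theorem~\ref{thmmain}, no algorithm decides from $w\in\mathcal W$ whether the group $\piorb(M_a)$ of the action $\alpha_w$ has order two.
\end{corollary}

Here is the idea of the proof for $G=S^1$. In a fixed symplectic four-manifold $B$ we braid $m$ symplectic surfaces so that the words $w_j$ become relations in the fundamental group of their complement. The surfaces have standard neighborhoods whose size does not depend on $w$. We place them in a fixed component of the rotation of $B\times S^2$, and blow up $k_i$ times over the $i$-th surface. At a suitable level, the quotient is $B$ with a $\Z_{k_i}$ singularity along the $i$-th surface, and so it records the braiding. In $B\times S^2$, however, the surfaces have codimension four. Once we forget the action, we can lift them to different heights in $S^2$ and move each one separately. Only their winding numbers then matter.

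Several ingredients are borrowed. Imposing relations by symplectic sums is due to Gompf \cite{Go}. Braided symplectic surfaces were used by Fintushel and Stern \cite{FS}. Braiding also underlies the ``painting'' invariant by which Karshon and Tolman \cite{KT} distinguish complexity one actions with the same local data. The chains of blow-ups are those of Karshon's four-dimensional theory \cite{Ka}. The displacement argument in Lemma~\ref{lemdisp} is an easy case of the results of Laudenbach--Sikorav \cite{LS} and Polterovich \cite{Po}.

\begin{remark}
For $G=S^1$, dimension six is the least possible in Theorem~\ref{thmmain}, since the quotients of a four-manifold are two-dimensional orbifolds. Some dependence of $M$ on the size of the presentation is also unavoidable. Indeed, $H^2(\piorb(M_a);\mathbb Q)$ injects into $H^2(M_a;\mathbb Q)$, which has dimension at most $b_2(M)+1$ by Kirwan surjectivity \cite{Ki}. The groups $\Z^n\rtimes\{\pm1\}$ are generated by involutions and have second Betti number $\binom n2$.
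\end{remark}

Section 2 proves the necessity in Theorem~\ref{thmreal} and constructs a local model. Section 3 constructs the braided surfaces, and Section 4 the circle actions. Theorems~\ref{thmreal} and \ref{thmmain} are proved in Section 5, and the corollaries in Section 6.

\section{Orbifold quotients and a local model}

We use the following standard fact (compare \cite{Ar}).

\begin{lemma}\label{lemorb}
Let $X$ be a connected orbifold, and let $\Lambda\subset\piorb(X)$ be the normal subgroup generated by the images of the local isotropy groups. Then $\piorb(X)/\Lambda$ is the fundamental group of the underlying space of $X$.
\end{lemma}

\begin{proof}
An orbifold covering of $X$ is pulled back from a covering of the underlying space exactly when every local isotropy group acts trivially on its fiber. Hence the coverings of the underlying space correspond to the $\piorb(X)/\Lambda$-sets.
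\end{proof}

\begin{lemma}\label{lemnec}
In Theorem~\ref{thmreal}, statement 1 implies statement 2.
\end{lemma}

\begin{proof}
The orbifold $M_a$ is compact and connected, so $\piorb(M_a)$ is finitely presented. Its underlying space is simply connected by Theorem~\ref{thmLi}. By Lemma~\ref{lemorb}, $\piorb(M_a)$ is generated by conjugates of images of finite groups.
\end{proof}

Now fix $N\geq1$. On $\C\times\C^N$, with coordinates $(z,v)$, put $s=|z|^2/2$ and $t=|v|^2/2$. By \textbf{the circle} we mean the group of scalar rotations of $v$, whose moment map is $t$. For $\rho>0$, let $\BB=\{s+t\leq\rho\}$.

\begin{lemma}\label{lemmodel}
Let $k\geq1$. For every sufficiently small $a>0$, there is a compact connected Hamiltonian $U(1)\times U(N)$-manifold with boundary $Q_k$, obtained by symplectic cuts in the interior of $\BB$, with the following properties.

1. The number $a$ is a regular value of $t:Q_k\to\mathbb R$. The quotient of $t^{-1}(a)$ by the circle is the orbifold $(\Delta/\Z_k)\times\CP^{N-1}$, where $\Z_k$ rotates the disk $\Delta$.

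2. The complement of $\{0\}\times\CP^{N-1}$ in this quotient is the part $\{s_0<s\leq\rho-a\}\times\CP^{N-1}$ of the corresponding quotient of $\BB$, for some $s_0>0$. A circle $|z|=\mathrm{const}$ goes once around the cone point of $\Delta/\Z_k$.

3. The set $t^{-1}(0)\subset Q_k$ is a disk which $U(1)$ rotates.
\end{lemma}

\begin{proof}
Choose $\delta_1>\dots>\delta_k>0$ and put $c_j=\delta_1+\dots+\delta_j$. Multiply all the $\delta_j$ by one constant so that
$$c_k-k\delta_k<a<c_k .$$
If $a$ is small, we can do this with $c_k<\rho$. For $j=1,\dots,k$ in turn, perform the symplectic cut \cite{Le} which retains $\{js+t\geq c_j\}$. It collapses the orbits of the circle
$$S_j:\quad \nu\cdot(z,v)=(\nu^jz,\nu v)$$
on the hypersurface $js+t=c_j$ to the points of a divisor $E_j$. All the cuts are $U(1)\times U(N)$-equivariant, and none changes $\{s+t>c_k\}$.

We check that $S_j$ acts freely on its hypersurface, so that each cut is smooth. For $j=1$ this is clear. For $j\geq2$, the previous cut forces $s\leq\delta_j$ on the hypersurface. There we have $t\geq c_j-j\delta_j>0$, so $v\neq0$. For $i\leq j-2$ we have
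$$is+t=c_j-(j-i)s\geq c_j-(j-i)\delta_j>c_i,$$
so the hypersurface misses $E_i$. Away from $E_{j-1}$, the action is free because $v\neq0$. On $E_{j-1}$ we have $s=\delta_j$, so $z\neq0$ as well. The equation $(\nu^jz,\nu v)=(\mu^{j-1}z,\mu v)$ then gives $\nu=\mu=1$. Only the first cut affects $t^{-1}(0)$, which proves 3.

Put $s_0=(c_k-a)/k\in(0,\delta_k)$. The same computation shows that on the level $t=a$ the inequalities reduce to $s\geq s_0$, and that this level meets no $E_i$ with $i<k$. By the definition of the last cut,
$$t^{-1}(a)=\{(z,v,\xi)\in\BB\times\C:\ t=a,\ ks+a-|\xi|^2/2=c_k\}/S_k,$$
where $S_k$ acts on $\xi$ with weight $-1$. Since $z\neq0$, we may use $S_k$ to make $z$ real and positive. This identifies $t^{-1}(a)$ with $(S^{2N-1}\times\Delta)/\Z_k$, where $\Delta$ is a disk in the $\xi$-plane and $\zeta\cdot(v,\xi)=(\zeta v,\zeta^{-1}\xi)$. The circle acts locally freely, with quotient $\CP^{N-1}\times(\Delta/\Z_k)$. When $z$ makes a full turn, the normalized coordinate $\xi$ turns by $2\pi/k$. This proves 1 and 2.
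\end{proof}

\section{Braided surfaces in a fixed four-manifold}

In this section $m$ and $r$ are fixed. We write $\sigma$ for the standard area form on $\C$, and also for the corresponding bilinear form.

\subsection{The four-manifold}
Put $z_i=7i\in\mathbb R\subset\C$ for $i=1,\dots,m$, and let
\begin{gather*}
\Omega_i=\{z\in\C:\ |z|\leq7m+7,\ |z-z_i|\geq3\},\qquad \Omega=\Omega_1\cap\dots\cap\Omega_m,\\
A=\{z\in\C:\ 1\leq|z|\leq14m+9\}.
\end{gather*}
We identify $\pi_1(\Omega,0)=\pi_1(\C-\{z_1,\dots,z_m\},0)$ with $F_m$, so that $x_i$ is a positive loop around $z_i$ and a large circle is conjugate to $x_1\cdots x_m$. Let $D$ be the closed unit disk. We have
\begin{equation}\label{eqroom}
z_i+D-u\subset\mathrm{int}\,A\qquad\text{for all }u\in\Omega_i .
\end{equation}

Take two smooth transverse plane curves of the same degree and of genus at least $r$. Let $B_0$ be the blow-up of $\CP^2$ at their intersection points, with a K\"ahler form. Let $C\subset B_0$ be the proper transform of one of the curves. Its normal bundle is trivial. Its complement is simply connected, because a meridian of $C$ bounds a disk in an exceptional curve.

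Form the symplectic sum \cite{Go} of two copies of $B_0$ along $C$, with a neck inserted. Explicitly, $C$ has a neighborhood symplectomorphic to the product of a disk and $C$. Remove a smaller such neighborhood from each copy, and attach the resulting collars to the two ends of $A\times C$ by area preserving maps of annuli. We get a closed symplectic manifold
$$B=B_-\cup(A\times C)\cup B_+ .$$
The form on $A\times C$ is the product form. The pieces $B_-$ and $B_+$ are simply connected, and are attached along the inner and the outer boundary respectively.

\subsection{The surfaces}
Choose disjoint annuli $N_1,\dots,N_r\subset C$ with connected complement. On $N_j$ take coordinates $(p,q)\in[0,1]\times\mathbb R/\eta_j\Z$ in which the area form is $dp\wedge dq$. Let $\gamma=(\gamma_1,\dots,\gamma_r)$ be smooth loops $[0,1]\to\C$ which vanish near the endpoints. Define a diffeomorphism $\Phi_\gamma$ of $\C\times C$ by
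$$\Phi_\gamma(z,p,q)=\Bigl(z-\gamma_j(p),\ p,\ q+\sigma\bigl(\gamma_j'(p),\,z-\tfrac12\gamma_j(p)\bigr)\Bigr)\quad\text{on }\C\times N_j,$$
and by the identity elsewhere. Since $q$ is periodic, this makes sense however large $\gamma_j'$ is. This is the reason why the length of the words plays no role.

\begin{lemma}\label{lemshear}
The map $\Phi_\gamma$ is a symplectomorphism. If $\gamma^\tau$ is a smooth family of such tuples of loops, then $\Phi_{\gamma^\tau}$ is a Hamiltonian isotopy.
\end{lemma}

\begin{proof}
We work on $\C\times N_j$ and drop the index $j$. The pullback of $\sigma$ is $\sigma-dp\wedge\sigma(\gamma',dz)$, and the pullback of $dp\wedge dq$ is $dp\wedge dq+dp\wedge\sigma(\gamma',dz)$. So their sum is preserved.

Denote $\partial/\partial\tau$ by a dot. Contract the symplectic form with the velocity field of the isotopy and pull back by $\Phi_{\gamma^\tau}$. The result is
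$$\sigma(dz,\dot\gamma)+\tfrac12\sigma(\dot\gamma,\gamma')\,dp+\sigma(z-\tfrac12\gamma,\dot\gamma')\,dp=d\bigl(\sigma(z-\tfrac12\gamma,\dot\gamma)\bigr).$$
The function on the right vanishes near $p=0$ and $p=1$, so it extends by zero.
\end{proof}

If all the loops of $\gamma$ lie in $\Omega_i$, then by \eqref{eqroom} we get a symplectic embedding
$$e_{i,\gamma}:D\times C\to A\times C\subset B,\qquad e_{i,\gamma}(z,c)=\Phi_\gamma(z_i+z,c).$$
Given $w\in F_m^r$, choose loops $\gamma_j$ in $\Omega$ which represent the words $w_j$, and put $e_i^w=e_{i,\gamma}$. The embeddings $e^w_1,\dots,e^w_m$ have disjoint images, since $\Phi_\gamma$ is injective. Let $C_i^w=e_i^w(\{0\}\times C)$.

\begin{lemma}\label{lemgroup}
We have
$$\pi_1\Bigl(B-\bigcup_iC_i^w\Bigr)\cong\langle x_1,\dots,x_m\mid x_1\cdots x_m,\ w_1,\dots,w_r\rangle,$$
and $x_i$ is a meridian of $C_i^w$.
\end{lemma}

\begin{proof}
Define $f:C\to\Omega$ by $f=\gamma_j(p)$ on $N_j$ and $f=0$ elsewhere. Then $C_i^w=\{(z_i-f(c),c):c\in C\}$. The map $f$ factors through a map from $C$ to a wedge of $r$ circles. The latter map is onto on $\pi_1$, because the complement of the annuli is connected. So the image of $f_*:\pi_1(C)\to F_m$ is generated by $w_1,\dots,w_r$.

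Since $B_\pm$ are simply connected, van Kampen's theorem shows that the required group is the fundamental group of $(A\times C)-\bigcup C_i^w$ modulo the normal closure of the fundamental groups of its two boundary components. Killing the inner circle of $A$ has the same effect as filling in $D\times C$. So the required group is also the fundamental group of
$$W=(\C\times C)-\bigcup_iC_i^w$$
modulo the normal closure of the fundamental groups of $\{0\}\times C$ and $\{|z|=14m+9\}\times C$.

The map $(z,c)\mapsto(z+f(c),c)$ identifies $W$ with $(\C-\{z_1,\dots,z_m\})\times C$, whose fundamental group is $F_m\times\pi_1(C)$. It sends $\{0\}\times C$ to the graph of $f$, which contributes the elements $(f_*\beta,\beta)$ for $\beta\in\pi_1(C)$. On $\{|z|=14m+9\}\times C$ it is homotopic to the inclusion by scaling $f$, since $|f|\leq7m+7$. This set therefore contributes $x_1\cdots x_m$ and $1\times\pi_1(C)$, up to conjugacy. The quotient is as stated.
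\end{proof}

Taken one at a time, the surfaces depend only on the exponent sums.

\begin{lemma}\label{lemone}
Suppose that $w_j$ and $w_j'$ have the same image in $\Z^m$ for every $j$. Then, for each $i$, the embeddings $e_i^w$ and $e_i^{w'}$ are joined by a path of embeddings $D\times C\to B$ which is generated by Hamiltonian functions defined near their images.
\end{lemma}

\begin{proof}
The set $\Omega_i$ is an annulus. The class of a loop of $\Omega$ in $\pi_1(\Omega_i)=\Z$ is its exponent sum in $x_i$. So the loops chosen for $w$ and for $w'$ are joined by a smooth family $\gamma^\tau$ in $\Omega_i$, which depends on $i$. Take the path $e_{i,\gamma^\tau}$ and apply Lemma~\ref{lemshear}.
\end{proof}

\section{The circle actions}

Let the circle act on $\CP^N$ by scalar multiplication on an affine chart with origin $o$. Let $t$ be the moment map with $t(o)=0$. Take $0<\rho\leq1/2$ so small that $\{t\leq\rho\}\subset\CP^N$ is equivariantly symplectomorphic to the ball $\{t\leq\rho\}\subset\C^N$. Then $\BB\subset D\times\{t\leq\rho\}$.

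Given $k=(k_1,\dots,k_m)$, choose one small number $a$ and models $Q_{k_1},\dots,Q_{k_m}$ for it, as in Lemma~\ref{lemmodel}. These choices do not involve $w$. The maps $e_i^w\times\mathrm{id}$ embed $m$ disjoint copies of $\BB\times C$ in $B\times\CP^N$, symplectically and equivariantly. Replace the $i$-th copy by $Q_{k_i}\times C$. The result is a closed connected Hamiltonian $S^1$-manifold $Z_w$ with moment map $t$.

\begin{lemma}\label{lemquot}
The number $a$ is a regular value of $t$ on $Z_w$, and
$$\piorb\bigl((Z_w)_a\bigr)\cong\Gamma(k,w)/\langle\!\langle x_1\cdots x_m\rangle\!\rangle .$$
The underlying space of $(Z_w)_a$ is simply connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemmodel}, $a$ is regular, and $(Z_w)_a$ contains $m$ disjoint copies of $C\times\CP^{N-1}$, the $i$-th with transverse model $\Delta/\Z_{k_i}$. Their complement is the product of $\CP^{N-1}$ with the complement in $B$ of tubular neighborhoods of the surfaces $C_i^w$. Lemma~\ref{lemgroup} gives its fundamental group. By van Kampen's theorem, putting back the $i$-th copy adds the relation $x_i^{k_i}=1$. The element $x_i$ comes from the isotropy group along that copy, so the last assertion follows from Lemma~\ref{lemorb}.
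\end{proof}

\begin{lemma}\label{lemsmooth}
Under the assumption of Lemma~\ref{lemone}, $Z_w$ and $Z_{w'}$ are equivariantly diffeomorphic.
\end{lemma}

\begin{proof}
Let $Z_w^i$ be the result of the first $i$ replacements. Identify the disk $t^{-1}(0)$ of each model with the disk $t^{-1}(0)$ of $\BB$, by a $U(1)$-equivariant diffeomorphism which is the identity near the boundary. This identifies the fixed component $t^{-1}(0)\subset Z_w^i$ with $B$. We construct equivariant diffeomorphisms $h_i:Z_w^i\to Z_{w'}^i$ which restrict to diffeomorphisms of $B$ isotopic to the identity. Take $h_0=\mathrm{id}$.

Suppose that $h_{i-1}$ is given. By Lemma~\ref{lemone}, the embeddings $h_{i-1}\circ e_i^w(0,\cdot)$ and $e_i^{w'}(0,\cdot)$ of $C$ in $B$ are isotopic. Every isotopy of the fixed component $B$ extends to an equivariant isotopy of $Z^{i-1}_{w'}$: extend its vector field and average. So we may assume that the two embeddings coincide.

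Now $h_{i-1}\circ(e_i^w\times\mathrm{id})$ and $e_i^{w'}\times\mathrm{id}$, restricted to $\BB\times C$, are closed invariant tubular neighborhoods of the same surface. By the uniqueness of such neighborhoods \cite[Chapter VI, \S2]{Br}, after a further equivariant isotopy they differ by an orthogonal equivariant bundle map, that is, by a map $C\to O(2)\times U(N)$. This map takes values in $U(1)\times U(N)$, because $h_{i-1}$ preserves the orientation of $B$. It therefore acts on $Q_{k_i}\times C$ as well. Use it on this piece, and use $h_{i-1}$ elsewhere. This defines $h_i$, which agrees with $h_{i-1}$ on $B$.
\end{proof}

\section{Proofs of Theorems \ref{thmreal} and \ref{thmmain}}

\subsection{Passing from the circle to $G$}
We recall symplectic induction, the inverse of the cross-section construction; see \cite{GS} and \cite{Wo}. Let $T$ be a maximal torus of $G$. Let $(R,\omega_R,\mu)$ be a Hamiltonian $T$-manifold such that $\mu(R)$ lies in the open positive Weyl chamber. Then $G\times_TR$ is a Hamiltonian $G$-manifold with moment map $[g,y]\mapsto g\cdot\mu(y)$. Its symplectic form pulls back to $\omega_R\pm d\langle\mu,\theta\rangle$ on $G\times R$, where $\theta$ is the Maurer--Cartan form and the sign depends on conventions. Its quotients at points of the chamber are the quotients of $R$ by $T$, as orbifolds.

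The formula shows that induction is compatible with equivariant symplectic embeddings which preserve $\mu$. It also shows that
$$G\times_T(B\times R)=B\times(G\times_TR)$$
as symplectic manifolds, when $T$ acts trivially on $B$. If $G$ is a torus, induction changes nothing.

Let $\ell=\dim T$, and write $T=S^1\times T'$. Let $T'$ act on $S=(S^2)^{\ell-1}$ by rotating the factors. Define $N$ by
$$2N=\dim(G/T)+2 .$$
Add a constant to the moment map of the $T$-manifold $\CP^N\times S$, so that its image lies in the open chamber. We use the same constant for all the $T$-manifolds $Z_w\times S$. Put
$$P=G\times_T(\CP^N\times S),\qquad K=G\times_T(\{t\leq\rho\}\times S)\subset P .$$

\begin{lemma}\label{lemdisp}
If $\rho$ is small enough, there are a Hamiltonian flow $\psi^\tau$ on $P$ and times $\tau_1,\dots,\tau_m$ such that the sets $\psi^{\tau_i}(K)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
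As $\rho\to0$, the sets $K$ shrink to the compact symplectic submanifold $O=G\times_T(\{o\}\times S)$. Its normal bundle is pulled back from a bundle over $G/T$ of real rank $2N>\dim(G/T)$. So the symplectic normal bundle of $O$ has a nowhere zero section $X$. The contraction of the symplectic form with $X$ vanishes on $TO$. Along $O$ it is therefore the differential of a function on $P$.

Let $\psi^\tau$ be the flow of this function; it need not commute with $G$. Its vector field is nowhere tangent to $O$, so there is $\tau_0>0$ with $\psi^\tau(O)\cap O=\emptyset$ for $0<\tau\leq\tau_0$. With $\tau_i=i\tau_0/m$, the sets $\psi^{\tau_i}(O)$ are pairwise disjoint. The same then holds for a small neighborhood of $O$.
\end{proof}

Fix such a $\rho$, construct the manifolds $Z_w$ with it, and put
$$M_w=G\times_T(Z_w\times S).$$
This is a compact connected Hamiltonian $G$-manifold with trivial principal stabilizer. Its dimension is
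$$\dim(G/T)+4+2N+2(\ell-1)=2\dim G+4 .$$

\begin{lemma}\label{lemsymp}
Under the assumption of Lemma~\ref{lemone}, $M_w$ and $M_{w'}$ are symplectomorphic.
\end{lemma}

\begin{proof}
The manifold $M_w$ is obtained from $B\times P$ as follows. For each $i$, the symplectic embedding
$$e_i^w\times\mathrm{id}:D\times C\times K\to B\times P$$
carries along the subset $C\times\bigl(G\times_T(\BB\times S)\bigr)$. We replace the image of this subset by $C\times\bigl(G\times_T(Q_{k_i}\times S)\bigr)$. Neither piece depends on $w$. So it suffices to find a symplectomorphism $\Theta$ of $B\times P$ with
\begin{equation}\label{eqtheta}
\Theta\circ(e_i^w\times\mathrm{id})=e_i^{w'}\times\mathrm{id}\quad\text{on }D\times C\times K,\qquad i=1,\dots,m.
\end{equation}

We move the $m$ embeddings simultaneously, in three steps.

1. Move $e_i^w\times\mathrm{id}$ to $e_i^w\times\psi^{\tau_i}$ through the embeddings $e_i^w\times\psi^{\tau\tau_i}$, $0\leq\tau\leq1$. The $m$ images stay disjoint, because their projections to $B$ are disjoint.

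2. Move $e_i^w\times\psi^{\tau_i}$ to $e_i^{w'}\times\psi^{\tau_i}$ along the path of Lemma~\ref{lemone}. The projections to $B$ may now meet. The images still stay disjoint, because their projections to $P$ are disjoint by Lemma~\ref{lemdisp}.

3. Move $e_i^{w'}\times\psi^{\tau_i}$ to $e_i^{w'}\times\mathrm{id}$, by reversing Step 1 for $w'$.

In each step, the motion of each of the $m$ disjoint compact images is generated by a Hamiltonian function defined near it. Multiply these functions by time dependent cut-off functions which have disjoint supports and equal $1$ near the images. Their sum generates a Hamiltonian isotopy of $B\times P$ which extends the $m$ motions. The composition of the three time-one maps satisfies \eqref{eqtheta}.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We make two reductions. First, multiplying $w_j$ by powers of the elements $x_i^{k_i}$ does not change $\Gamma(k,w)$. So we may replace the tuples in $\mathcal W$ by tuples whose exponent sums agree as integers.

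Second, introduce new generators $y_1,\dots,y_m$, and order all the generators as $x_1,y_1,\dots,x_m,y_m$. Give $y_i$ the exponent $k_i$, and append the words $x_1y_1,\dots,x_my_m$ to every tuple. The groups do not change, and the exponent sums still agree. The ordered product of the generators is now trivial in each group.

After renaming, we may thus assume that any two of our tuples satisfy the assumption of Lemma~\ref{lemone}, and that $x_1\cdots x_m=1$ in every $\Gamma(k,w)$.

Consider the value of the moment map of $M_w$ given by the level $a$ of $Z_w$ and an interior point of the moment polytope of $S$. The torus $T'$ acts freely and transitively on that level of $S$. So the value is regular, and the quotient is the orbifold $(Z_w)_a$. By Lemma~\ref{lemquot}, its orbifold fundamental group is $\Gamma(k,w)$ and its underlying space is simply connected. Hence $M_w$ is simply connected, by Theorem~\ref{thmLi}.

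Let $(M,\omega)$ be any one of the manifolds $M_w$. By Lemma~\ref{lemsymp}, we can transport the action on each of them to a Hamiltonian action $\alpha_w$ on $(M,\omega)$. This proves 1. By Lemma~\ref{lemsmooth}, the manifolds $M_w$ are $G$-equivariantly diffeomorphic, which proves 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmreal}]
One implication is Lemma~\ref{lemnec}. Conversely, a finitely presented group which is generated by elements of finite order is generated by finitely many of them, and is finitely presented on these generators. It therefore has the form $\Gamma(k,w)$, and Theorem~\ref{thmmain} applies.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{corinf}]
Take $k=(2,2)$, $r=1$ and $w_1=[x_1,x_2]^n$ for $n\geq1$. These words are homologous, and $\Gamma(k,w)$ is dihedral of order $4n$. Apply Theorem~\ref{thmmain}.

To a Hamiltonian $G$ action, associate the set of isomorphism classes of the groups $\piorb(M_b)$, where $b$ ranges over the regular values. This set is unchanged by a symplectomorphism of $M$, by an automorphism of $G$, and by a different choice of moment map. So it depends only on the symplectic conjugacy class of the image of $G$ in $\mathrm{Ham}(M,\omega)$.

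For each of our actions the set is finite. Indeed, the regular values in the Weyl chamber form finitely many connected components, and the quotient orbifolds over one component are diffeomorphic. The union of these finite sets contains infinitely many dihedral groups. Hence infinitely many different sets occur.
\end{proof}

In the last two proofs we use the following consequence of Tietze transformations. If a group has a finite presentation with $r$ relators, then on any other generating set with $m$ elements it has a presentation with at most $r+m$ relators. Given the new generators as words in the old ones, such a presentation can be found by a terminating search.

\begin{proof}[Proof of Corollary~\ref{corsimple}]
By \cite{GKKL}, the groups in question have presentations in which the numbers of generators and of relators are bounded by an absolute constant. By \cite{MSW}, every non-abelian finite simple group other than $PSU_3(3)$ is generated by three involutions; that one group is also generated by finitely many involutions. We allow repeated generators and trivial relators. Then there are $m$ and $r$ such that each of our groups is $\Gamma(k,w)$, with $k=(2,\dots,2)$ and $w\in F_m^r$.

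Since the group is perfect, the $r\times m$ matrix of exponent sums modulo $2$ has rank $m$. Permuting the words $w_j$, or replacing $w_j$ by $w_jw_l$ with $l\neq j$, does not change the group. By these operations we can reduce the matrix to the identity matrix followed by zero rows. All the tuples are then homologous, and Theorem~\ref{thmmain} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corund}]
Apply the Adian--Rabin construction to a fixed finitely presented group with unsolvable word problem; see \cite[Section 3]{Mi}. It gives a computable sequence of presentations, with fixed numbers of generators and relators, for which no algorithm decides whether the presented group $L$ is trivial. One can decide whether $L$ is perfect, so we may keep only the perfect ones.

Let $g_1,\dots,g_n$ be the generators of such an $L$. Put $\Gamma=(L\times L)\rtimes\langle\iota\rangle$, where the involution $\iota$ exchanges the factors. Then $\Gamma$ has a presentation of bounded size, and it has order two exactly when $L$ is trivial.

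Let $H\subset\Gamma$ be generated by $\iota$ and the involutions $(g,g^{-1})\iota$, where $g$ runs over the elements $g_i$ and $g_ig_j$. Then $H$ contains every $(g_i,g_i^{-1})$, so $H\cap(1\times L)$ is normal in $1\times L$. It also contains
$$(g_i,g_i^{-1})\,(g_j,g_j^{-1})\,\bigl(g_ig_j,(g_ig_j)^{-1}\bigr)^{-1}=(1,\,g_i^{-1}g_j^{-1}g_ig_j).$$
Since $L$ is perfect, $H\supset1\times L$, and hence $H=\Gamma$.

We can therefore compute a presentation of $\Gamma$ of the form $\Gamma(k,w)$, with $k=(2,\dots,2)$, $w\in F_m^r$, and $m$ and $r$ independent of $L$. These tuples fall into finitely many classes $\mathcal W$, and the class of a tuple is computable. If there were an algorithm for each class, we could decide whether $L$ is trivial. So for some class there is none, and we take the manifold which Theorem~\ref{thmmain} associates to that class.
\end{proof}

\end{document}
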